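# A sharpened Hausdorff–Young inequality for inclusions of simple C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a quadratic remainder to the Hausdorff–Young inequality of Bakshi, Guin and Sruthymurali. It holds for every finite-index inclusion of simple C\*-algebras, with a constant independent of the inclusion. The remainder measures the distance to compressions of explicit tensors built from slightly larger bimodules. This enlargement is necessary: for the distance to the true extremizers of an irreducible inclusion, the best general constant has order $[A:B]_0^{-1/2}$. We also sharpen the uncertainty principles and Young's inequality.

## 1. Introduction

### Known results

Let $B\subset A$ be a unital inclusion of simple C\*-algebras with finite minimal index $\delta^2=[A:B]_0$. Let $x\mapsto\hat x$ be the Fourier transform $B'\cap A_1\to A'\cap A_2$. Let $\kappa_0$ be the constant of [BGS], and put $d_0=\delta\kappa_0$. All norms are taken for the trace $\operatorname{Tr}=\delta^2\operatorname{tr}$.

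For $1\le p\le2$ put $\theta=2/p-1$, and let $p'$ be the conjugate exponent. The Hausdorff–Young inequality [BGS, Theorem 4.1] says that
$$\Delta_p(x):=1-d_0^{\theta}\,\frac{\|\hat x\|_{p'}}{\|x\|_p}\ \ge\ 0 .$$
The constant is attained, so it cannot be lowered.

For subfactor planar algebras, this inequality and Young's inequality
$$d_0\|x*y\|_r\le\|x\|_p\|y\|_q\qquad(1/p+1/q=1+1/r)\tag{1}$$
are due to Jiang, Liu and Wu [JLW1]. For C\*-inclusions, (1) is the Young inequality of [BGS] together with the fact that rotation by $180^\circ$ preserves the trace. See [BGPS], which also treats higher relative commutants.

For irreducible subfactors, the extremizers are the bi-shifts of biprojections [JLW1, JLW2], and all $L^p\to L^q$ norms of the Fourier transform are known [LW]. Smooth uncertainty principles are proved in [HLW], and [WY] treats equality cases on quantum groups.

Near-extremizers have been studied on groups [Fo, ET], and Christ [Ch] proved a quadratic remainder on $\mathbb R^n$. The stability of biprojections is raised as a problem in [JJLRW]. I know of no earlier quantitative stability theorem for these inequalities on subfactors or C\*-inclusions.

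### Models

A *bimodule* is a dualizable Hilbert C\*-bimodule between unital C\*-algebras with trivial centre. Juxtaposition denotes the relative tensor product, $d(V)$ is the dimension, and $r_V:1\to V\bar V$ is the standard coevaluation. Let $\mu(V)$ be the least dimension of a simple summand of $V$. For $X={}_BA_A$ we have
$$B'\cap A_1=\operatorname{End}(X\bar X)\cong\operatorname{Hom}(1,X\bar XX\bar X),\qquad d(X)=\delta,\qquad \mu(X)=d_0 .$$

Let $K$ be a unital C\*-algebra with trivial centre. Take $B$–$K$ bimodules $U_1,U_3$ and $A$–$K$ bimodules $U_2,U_4$, of dimensions $u_i$, with indices mod 4. Form the unit vector
$$\Omega=\frac{(1\otimes r_{\bar U_2}\otimes r_{\bar U_3}\otimes r_{\bar U_4}\otimes1)\,r_{U_1}}{\sqrt{u_1u_2u_3u_4}}\in\operatorname{Hom}\big(1,(U_1\bar U_2)(U_2\bar U_3)(U_3\bar U_4)(U_4\bar U_1)\big).$$

A **model** consists of these data, a scalar $z$, and nonzero partial isometries $k_i$ from $U_i\bar U_{i+1}$ to $X$ ($i$ odd) or to $\bar X$ ($i$ even). Its *value* and *excess* are
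$$g=z(k_1\otimes k_2\otimes k_3\otimes k_4)\Omega\in B'\cap A_1,\qquad \ell=\log\frac{u_1u_2u_3u_4}{d_0^2}.$$
Since $u_iu_{i+1}\ge d_0$, we have $\ell\ge0$.

Let $\mathcal E$ be the set of values of models with $\ell=0$. It contains the Jones projection of a simple summand $X_0\subset X$ of dimension $d_0$: take $K=B$, $U_1=U_3=1$ and $U_2=U_4=\bar X_0$. For $x\ne0$ and $1\le s<\infty$ put
$$D_s(x)^2=\inf_{\text{models}}\Big(\frac{\|x-g\|_s^2}{\|x\|_s^2}+\ell\Big),\qquad \operatorname{dist}_s(x)=\inf_{g\in\mathcal E}\frac{\|x-g\|_s}{\|x\|_s}.$$
Then $D_s\le\operatorname{dist}_s\le1$.

### New results

Below, $c>0$ is an absolute constant, which I have not tried to compute.

**Theorem A.** For every inclusion, every $1<p<2$ and every nonzero $x\in B'\cap A_1$,
$$\|\hat x\|_{p'}\le d_0^{-\theta}\,\|x\|_p\Big(1-c\,(p-1)(2-p)\,D_p(x)^2\Big).$$
Conversely, $\Delta_p(x)\le5D_p(x)$.

So for fixed $p$, the deficit is small exactly when $D_p$ is small, uniformly over all inclusions.

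Let $d_+$ be the least dimension exceeding $d_0$ of a simple summand of $X$, with $d_+=\infty$ if there is none. Put
$$\gamma=\min\{\mu(X\bar XX),\ d_+-d_0\}/d_0\in(0,1].$$

**Theorem B.** For $1<p<2$ the set of extremizers is $\mathcal E\setminus\{0\}$, and
$$\Delta_p(x)\ge c\,(p-1)(2-p)\min\{\gamma,\operatorname{dist}_p(x)^2\}.$$

For irreducible inclusions, $\gamma\ge1/\delta$. For irreducible inclusions of depth two, and hence for all finite groups and finite-dimensional Kac algebras, $\gamma=1$. Also $\gamma=1$ for $\mathbb C\subset M_n$.

Write $H(\rho)=-\operatorname{Tr}\rho\log\rho$, and let $\mathcal S(x)$ be the trace of the range projection of $x$. Put
$$R_s(x)=D_s(x)^{\max(2,s)}+\min\{\gamma,\operatorname{dist}_s(x)^{\max(2,s)}\}.$$

**Corollary C.** If $\|x\|_2=1$, then
$$\log\big(\mathcal S(x)\mathcal S(\hat x)\big)\ge H(|x|^2)+H(|\hat x|^2)\ge2\log d_0+cR_2(x).$$
If $1<p,q,r<\infty$, $1/p+1/q=1+1/r$ and $x,y\neq0$, then
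$$d_0\|x*y\|_r\le\|x\|_p\|y\|_q\Big(1-c_{p,q}\big(R_p(x)+R_q(y)\big)\Big),$$
where $c_{p,q}>0$ depends only on $p$ and $q$.

**Theorem D (optimality).**

1. For each integer $\delta\ge4$ there are an irreducible subfactor of index $\delta^2$ and an element $x$ with $\Delta_p(x)\le\theta/\delta$ and $\operatorname{dist}_p(x)\ge1/5$ for all $1<p<2$. Thus $D_p$ cannot be replaced by $\operatorname{dist}_p$ in Theorem A, and the order $1/\delta$ in Theorem B is optimal.
2. In Theorems A and B, the exponent 2 and the order of $(p-1)(2-p)$ at both endpoints are optimal.

The proof extracts an approximate Q-system from a near-extremizer and corrects it to an exact one. Allowing a small enlargement is the idea of flexible stability for approximate representations [GH, BL]. Section 3 is in the spirit of Johnson's iteration [Jo] and Kitaev's work on approximate C\*-algebras [Ki], but does not use their results.

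## 2. Preliminaries

We write $a\lesssim b$ or $a=O(b)$ for a bound with an absolute constant, and $C$ for such a constant. An unadorned norm is the operator norm, and $P^\perp=1-P$. We write $V\prec W$ if $V$ is isomorphic to a summand of $W$. Throughout, $0\le\eta\le\eta_0$, where $\eta_0$ is a sufficiently small absolute constant.

We use two standard facts.

**(F1)** [LR, KPW] Bimodules form a rigid C\*-2-category. Morphism spaces are finite dimensional, projections split, and nonzero bimodules have dimension at least 1. The standard solutions $(r_V,r_{\bar V})$ of the conjugate equations give a faithful spherical trace $\operatorname{Tr}$ with $\operatorname{Tr}1_V=d(V)$, partial traces, and a conjugation $f\mapsto\bar f$. Bending legs (Frobenius reciprocity) preserves $\langle f,g\rangle=\operatorname{Tr}(g^*f)$. For $X={}_BA_A$, the standard solution corresponds to the minimal expectation.

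**(F2)** [CHJP, Theorem A] Let $(Y,m,i)$ be a connected Q-system: $m:YY\to Y$ is associative with unit $i$, satisfies the Frobenius relations and $mm^*=1$, and $\dim\operatorname{Hom}(1,Y)=1$. Then $Y\cong U\bar U$ unitarily for a simple bimodule $U$, with
$$m=d(U)^{-1/2}M_U,\qquad i=d(U)^{1/2}r_U,\qquad\text{where } M_U:=1_U\otimes r_{\bar U}^*\otimes1_{\bar U}.$$

### The Fourier transform

Let $\mathcal H=\operatorname{Hom}(1,V_1V_2V_3V_4)$. Regard $\xi\in\mathcal H$ as an operator $\bar V_4\bar V_3\to V_1V_2$, and define its rotation
$$\hat\xi=(r_{\bar V_1}^*\otimes1\otimes1)(1\otimes\xi\otimes1)(1\otimes1\otimes r_{\bar V_3}):\ \bar V_1\bar V_4\to V_2V_3 .$$
For the legs $X,\bar X,X,\bar X$, this is the transform $\delta^3E^{B'\cap A_2}_{A'\cap A_2}(xe_2e_1)$ of [BGS]. Indeed, each $\delta e_j$ is a cup-cap, and $\delta E^{B'\cap A_2}_{A'\cap A_2}$ is the left partial trace. The constants $\kappa_0^\pm$ of [BGS] both equal $\mu(X)/\delta$.

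Endomorphisms of cyclically consecutive legs act on $\mathcal H$. The pairs $(1,2)$ and $(3,4)$ act by composition on the two sides of $\xi$. The pairs $(2,3)$ and $(4,1)$ act on the two sides of $\hat\xi$.

**Lemma 1.** Let $P\in\operatorname{End}(V_1V_2)$ and $Q\in\operatorname{End}(V_2V_3)$ be projections, and let $\rho=\operatorname{Tr}_{V_1}P$. Then
$$\mu(V_4)\|QP\|_{\mathcal H\to\mathcal H}^2\le\|\rho\|\operatorname{Tr}Q\le\operatorname{Tr}P\operatorname{Tr}Q/\mu(V_2).\tag{2}$$
The rotated and reflected versions also hold. Moreover,
$$\|\hat\xi\|\le\frac{\|\xi\|_1}{\sqrt{\mu(V_2)\mu(V_4)}},\qquad\|\xi\|\le\frac{\|\hat\xi\|_1}{\sqrt{\mu(V_2)\mu(V_4)}}.\tag{3}$$

*Proof.* We have $\mathcal H\cong\operatorname{Hom}(\bar V_4,V_1V_2V_3)$. So in any block of $\operatorname{End}(V_1V_2V_3)$ that acts nontrivially, minimal projections have trace at least $\mu(V_4)$. Hence
$$\operatorname{Tr}G\ge\mu(V_4)\|G\|_{\mathcal H\to\mathcal H}\qquad(G\ge0).\tag{4}$$
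Take $G=PQP$. Its trace is $\operatorname{Tr}(\rho\operatorname{Tr}_{V_3}Q)\le\|\rho\|\operatorname{Tr}Q$. Also $\mu(V_2)\|\rho\|\le\operatorname{Tr}\rho=\operatorname{Tr}P$. This gives (2).

If $\xi$ and $\hat\zeta$ are partial isometries, (2) applied to their range projections gives
$$|\langle\xi,\zeta\rangle|\le\|\xi\|_1\|\hat\zeta\|_1/\sqrt{\mu(V_2)\mu(V_4)}.$$
Singular value decomposition extends this to all $\xi,\zeta$, and duality gives (3). ∎

For $f,g:U\bar U\to V\bar V$ put $f*g=M_V(f\otimes g)M_U^*$. Planar isotopy gives $\widehat{f*g}=\hat g\hat f$. If $U=V$, it also gives $\widehat{fg}=\hat f*\hat g$ and $\operatorname{Tr}\hat f=r_V^*fr_V$, and convolution preserves positivity.

If $U=V$ is simple of dimension $n$, partial traces are scalars, so
$$f*1=1*f=\operatorname{Tr}f/n,\qquad\operatorname{Tr}(f*g)=\operatorname{Tr}f\operatorname{Tr}g/n.\tag{5}$$
Splitting $f$ into positive and negative parts then gives
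$$\|f*g\|,\ \|g*f\|\le\|f\|_1/n\qquad(f=f^*,\ 0\le g\le1).\tag{6}$$

### Models of small excess

The operators $\Omega$ and $\hat\Omega$ are multiples of partial isometries, with $\mathcal S(\Omega)=u_1u_3$ and $\mathcal S(\hat\Omega)=u_2u_4$. A projection $e$ on leg $i$ satisfies $\|e\Omega\|_2^2=\operatorname{Tr}e/(u_iu_{i+1})$. So for a model with $z=1$,
$$\|g\|_2^2\ge1-\sum_i\Big(1-\frac{d_0}{u_iu_{i+1}}\Big)\ge1-2\ell.\tag{7}$$
Also $\|g\|_p\le(u_1u_3)^{\theta/2}$, $\|\hat g\|_p\le(u_2u_4)^{\theta/2}$ and $\|g\|_2^2\le\|\hat g\|_p\|\hat g\|_{p'}$. Since $(1-2\ell)e^{-\theta\ell/2}\ge1-3\ell$, every model satisfies
$$d_0^\theta\|\hat g\|_{p'}\ge(1-3\ell)\|g\|_p.\tag{8}$$

## 3. Stability of Q-systems

Call $Y$ *self-dual* if it comes with $c_Y:1\to YY$ such that $(c_Y,c_Y)$ is a standard solution. A map $f:Y\to Z$ of self-dual bimodules is *real* if $\bar f=f$. Explicitly, $(f\otimes1)c_Y=(1\otimes f^*)c_Z$, or equivalently the mirror identity holds.

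Real maps are closed under composition, adjoints and real linear combinations. The range of a real projection is self-dual, and its inclusion is real.

Call $m:YY\to Y$ *symmetric* if
$$m^*=(m\otimes1)(1\otimes c_Y)=(1\otimes m)(c_Y\otimes1).$$
Then
$$H_m:=(m\otimes m)(1\otimes c_Y\otimes1)=(1\otimes m)(m^*\otimes1)=(m\otimes1)(1\otimes m^*).$$
Put
$$\alpha(m)=\max\{\|m(m\otimes1)-m(1\otimes m)\|,\ \|m^*m-H_m\|\},\qquad\beta(m)=\|mm^*-1\|.$$
For example, $V\bar V$ is self-dual with $c_{V\bar V}=(1\otimes r_{\bar V}\otimes1)r_V$, and $M_V$ is symmetric with $\alpha(M_V)=0$.

**Lemma 2.** Let $M$ be a symmetric product on $Z$ with $\alpha(M)=0$. Let $\iota:Y\to Z$ be a real isometry, and put $R=\iota\iota^*$. Suppose that
$$F_0=R^\perp M(\iota\otimes\iota),\qquad F_1=\iota^*M(R^\perp\otimes\iota),\qquad F_2=\iota^*M(\iota\otimes R^\perp)$$
have norm at most $s$. Then $m=\iota^*M(\iota\otimes\iota)$ is symmetric and $\alpha(m)\le2s^2$.

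*Proof.* Since $\iota$ is real, $(m\otimes1)(1\otimes c_Y)=(\iota^*M\otimes\iota^*)(\iota\otimes c_Z)=m^*$. The mirror identity holds in the same way. Substituting $R=1-R^\perp$ on the internal leg and using $\alpha(M)=0$ gives
$$m(m\otimes1)-m(1\otimes m)=F_2(1\otimes F_0)-F_1(F_0\otimes1),$$
$$m^*m-H_m=(1\otimes F_1)(F_2^*\otimes1)-F_0^*F_0.\qquad∎$$

**Proposition 3.** If $m$ is symmetric and $\alpha(m),\beta(m)\le\eta$, there is a symmetric $m_\infty$ on $Y$ with $\alpha(m_\infty)=\beta(m_\infty)=0$ and $\|m-m_\infty\|\lesssim\eta$. It has a unit $i$, and $m_\infty^*i=c_Y$.

*Proof.* We first describe one improvement step. Assume $\alpha=\alpha(m)\le1/2$ and $\beta=\beta(m)\le1/2$. Put
$$Z=YY,\qquad M=M_Y,\qquad b=mm^*.$$
The map $m^*:Y\to Z$ is real, because both sides of the defining identity equal $(1\otimes m\otimes1)(c_Y\otimes c_Y)$. So $\iota=m^*b^{-1/2}$ is a real isometry. Its range projection $R$ satisfies $mR^\perp=0$.

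Symmetry gives $M(m^*\otimes1_Z)=m\otimes1$ and $M(1_Z\otimes m^*)=1\otimes m$. Hence
$$R^\perp M(m^*\otimes m^*)=R^\perp(H_m-m^*m),$$
$$mM(m^*\otimes R^\perp)=\big(m(m\otimes1)-m(1\otimes m)\big)(1\otimes R^\perp),$$
and the mirror image of the second identity also holds. Since $\|b^{-1}\|\le2$, Lemma 2 applies with $s=2\alpha$. Thus
$$m'=\iota^*M(\iota\otimes\iota)=b^{-1/2}mH_m(b^{-1/2}\otimes b^{-1/2})$$
is symmetric, and $\alpha(m')\le8\alpha^2$. Since $mH_m=bm+O(\alpha)$, we also have $\|m'-m\|\lesssim\alpha+\beta$.

To bound $\beta(m')$, note that
$$bm=m(1\otimes m)(m^*\otimes1)+O(\alpha)=m(b\otimes1)+O(\alpha).$$
So $m(b^{-1}\otimes1)=b^{-1}m+O(\alpha)$, and $h:=m(b^{-1}\otimes1)m^*=1+O(\alpha)$. Therefore
$$m'm'^*=\iota^*M(R\otimes1)M^*\iota-F_2F_2^*=b^{-1/2}m(h\otimes1)m^*b^{-1/2}+O(\alpha^2)=1+O(\alpha).$$

We have shown that
$$\alpha(m')\le8\alpha^2,\qquad\beta(m')\lesssim\alpha,\qquad\|m'-m\|\lesssim\alpha+\beta.$$
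For small $\eta$ the step can be repeated indefinitely, and the iterates converge to the required $m_\infty$.

Put $i=m_\infty c_Y$. Associativity and symmetry give
$$m_\infty(i\otimes1)=m_\infty(1\otimes m_\infty)(c_Y\otimes1)=m_\infty m_\infty^*=1,$$
and likewise on the right. Finally, $m_\infty^*i=(1\otimes m_\infty(1\otimes i))c_Y=c_Y$. ∎

## 4. Approximate biprojections

Write $e_V=r_Vr_V^*/d(V)$.

**Proposition 4.** Let $V$ be simple of dimension $n$. Let $\phi\in\operatorname{End}(V\bar V)$ and $t=\operatorname{Tr}\phi$ satisfy
$$0\le\phi\le1,\qquad\hat\phi\ge0,\qquad\operatorname{Tr}\hat\phi=n,\qquad\operatorname{Tr}\phi^2\ge(1-\eta)t.$$
Then there are bimodules $U,W$ with $U\bar U\prec V\bar V$ and $W\prec\bar VU$, and an isometry $j:V\to U\bar W$, such that
$$\|J\phi J^*-E\|_2^2\lesssim\eta t,\qquad\text{where } J=j\otimes\bar j,\quad E=1_U\otimes e_{\bar W}\otimes1_{\bar U}.$$

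*Proof.* **Step 1: a spectral gap.** Put $a=(n/t)\hat\phi$ and $b=(n/t)\widehat{\phi^2}=(n/t)\hat\phi*\hat\phi$. By (3) and (5), $0\le a,b\le1$ and $\operatorname{Tr}a=\operatorname{Tr}b=n^2/t$. By Plancherel and Cauchy–Schwarz,
$$\operatorname{Tr}(ab)=(n/t)^2\operatorname{Tr}\phi^3\ge(1-2\eta)n^2/t.$$
Hence
$$\|a(1-b)\|_1\le\big(\operatorname{Tr}a\cdot\operatorname{Tr}(a(1-b))\big)^{1/2}\le\sqrt{2\eta}\,n^2/t,$$
and the same bound holds for $(1-a)b$. Their difference is $a-b$, so (3) gives $\|\phi-\phi^2\|\le2\sqrt{2\eta}$.

Let $R=\mathbf 1_{[1/2,1]}(\phi)$. Since $|\phi-R|\le2(\phi-\phi^2)$,
$$\|\phi-R\|\lesssim\sqrt\eta,\qquad\|\phi-R\|_2^2\le\|\phi-R\|_1\le2\eta t.\tag{9}$$
For any $f:U\bar U\to V\bar V$ we have $(\hat f)^*=\hat{\bar f}$. So $\phi$ and $R$ are real. Let $\iota:Y\to V\bar V$ be the real isometry onto the range of $R$.

**Step 2: an exact Q-system.** Put $M=\sqrt{n/t}\,M_V$ and $G=M(R\otimes R)M^*=(n/t)R*R$. By (6) and (9), $\|G-(n/t)\phi*\phi\|\le4\eta$. By (3),
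$$\|\phi-(n/t)\phi*\phi\|\le n^{-1}\operatorname{Tr}(\hat\phi(1-a))\le\eta.$$
Thus $\|G-\phi\|\le5\eta$ and $\|G-R\|\lesssim\sqrt\eta$.

In the notation of Lemma 2, using (5),
$$F_0F_0^*=R^\perp GR^\perp,\qquad F_1F_1^*=F_2F_2^*=\iota^*(t^{-1}\operatorname{Tr}R-G)\iota.$$
These have norm $O(\sqrt\eta)$. Also $m=\iota^*M(\iota\otimes\iota)$ satisfies $mm^*=\iota^*G\iota$. So $\alpha(m),\beta(m)\lesssim\sqrt\eta$.

Proposition 3 gives a Q-system $(Y,m_\infty,i)$ with $\|m-m_\infty\|\lesssim\sqrt\eta$. It is connected because $Y\prec V\bar V$ and $V$ is simple. By (F2) we may take $Y=U\bar U$ and $m_\infty=u^{-1/2}M_U$, where $U$ is simple of dimension $u$ and
$$u^2=\operatorname{Tr}R=(1+O(\eta))t.$$
Since $c_Y=m_\infty^*i=c_{U\bar U}$, the isometry $\iota:U\bar U\to V\bar V$ is still real.

By (9) and $\|G-\phi\|\le5\eta$, we have $\|m\|_2^2=\operatorname{Tr}(RG)\ge(1-C\eta)u^2$. Moreover $\|m_\infty\|_2^2=u^2$ and $\|m-m_\infty\|_2^2\lesssim\eta u^2$. Therefore
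$$(1-C\eta)u^2\le\operatorname{Re}\langle m,m_\infty\rangle=\sqrt{\tfrac n{tu}}\,\operatorname{Re}\langle\iota*\iota,\iota\rangle=\sqrt{\tfrac n{tu}}\,\operatorname{Tr}\hat\iota^{\,3}.\tag{10}$$

**Step 3: the enlargement.** Put $\lambda=u^{3/2}n^{-1/2}$ and $h=\hat\iota/\lambda\in\operatorname{End}(\bar VU)$. Then $h=h^*$, and $\|h\|\le1$ by (3). Plancherel and (10) give
$$\operatorname{Tr}h^2=n/u,\qquad\operatorname{Tr}h^3\ge(1-C\eta)n/u.$$
Let $q=\mathbf 1_{[1/2,1]}(h)$, with range $W$ of dimension $w$. By functional calculus, $(h-q)^2\le|h^2-q|\le6(h^2-h^3)$. Hence
$$\|h-q\|_2^2\lesssim\eta n/u,\qquad uw=(1+O(\eta))n.$$

The coisometry $\bar VU\to W$ corresponds under Frobenius reciprocity to a map $k:U\bar W\to V$ with $\|k\|_2^2=w$. As $V$ is simple, $k=\sqrt{w/n}\,j^*$ for an isometry $j$. Let $\iota_0=w^{-1/2}\,1_U\otimes r_{\bar W}\otimes1_{\bar U}$, so that $\iota_0\iota_0^*=E$. The inverse rotation of $q$ is
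$$(k\otimes\bar k)(1\otimes r_{\bar W}\otimes1)=(w^{3/2}/n)\,J^*\iota_0.$$
Consequently
$$\|\iota-(uw/n)^{3/2}J^*\iota_0\|_2^2=\lambda^2\|h-q\|_2^2\lesssim\eta u^2,$$
$$\|\iota_0-JJ^*\iota_0\|_2^2=u^2-n^2/w^2\lesssim\eta u^2.$$
So $\|J\iota-\iota_0\|_2^2\lesssim\eta u^2$, and hence $\|JRJ^*-E\|_2^2\lesssim\eta t$. Now use (9). ∎

## 5. An inverse theorem for four simple legs

**Proposition 5.** Let $X_1,\dots,X_4$ be simple, of dimensions $d_i$, and let $\xi\in\operatorname{Hom}(1,X_1X_2X_3X_4)$ be a unit vector. Let $P\in\operatorname{End}(X_1X_2)$ and $Q\in\operatorname{End}(X_2X_3)$ be projections of traces $S$ and $T$. Suppose that
$$\|\xi-P\xi\|_2^2\le\eta,\qquad\|\xi-Q\xi\|_2^2\le\eta,\qquad ST\le(1+\eta)\min(d_1d_3,d_2d_4).$$
Then there are bimodules $U_i$, coisometries $k_i:U_i\bar U_{i+1}\to X_i$ and a scalar $z$ such that $g=z(k_1\otimes\dots\otimes k_4)\Omega$ satisfies
$$\|g\|_2\le1,\quad\|\xi-g\|_2^2\lesssim\eta,\quad u_1u_3=(1+O(\eta))S,\quad u_2u_4=(1+O(\eta))T.$$
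Moreover,
$$U_2\bar U_2\prec X_2\bar X_2,\quad U_3\prec\bar X_2U_2,\quad U_1\prec X_1U_2,\quad\bar U_4\prec\bar U_3X_3.\tag{11}$$

*Proof.* **Step 1: an approximate biprojection.** Put
$$\phi=\frac{d_1d_2}{S^2}\hat P\hat P^*\in\operatorname{End}(X_2\bar X_2),\qquad\psi=\frac{d_2d_3}{T^2}\hat Q^*\hat Q\in\operatorname{End}(\bar X_2X_2).$$
By (3), $0\le\phi,\psi\le1$. Their traces are $t=d_1d_2/S$ and $t'=d_2d_3/T$.

The rotation of $\hat P\hat P^*$ is
$$N=(1\otimes r_{\bar X_1}^*\otimes1)(\bar P\otimes P)(1\otimes r_{\bar X_1}\otimes1)\ge0.$$
Its trace is $\|\hat P^*r_{X_2}\|_2^2=\|\operatorname{Tr}_{X_2}P\|_2^2=S^2/d_1$. Thus $\hat\phi\ge0$ and $\operatorname{Tr}\hat\phi=d_2$.

Next, with the right side computed in $\operatorname{End}(X_1X_2X_3)$,
$$\operatorname{Tr}(N\hat Q^*\hat Q)=\operatorname{Tr}(PQPQ).$$
Both sides are the same spherical diagram. An $X_2$-circle passes through $P,Q,P,Q$ in turn. Two $X_1$-strands join the copies of $P$ on one side of the circle, and two $X_3$-strands join the copies of $Q$ on the other.

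We have $\|QP\xi\|_2^2=\|P\xi\|_2^2-\|Q^\perp P\xi\|_2^2\ge1-5\eta$. Applying (4) to $(PQP)^2$ gives $\operatorname{Tr}(PQPQ)\ge(1-10\eta)d_4$. Hence
$$\frac{\operatorname{Tr}(\hat\phi\psi)}{\sqrt{tt'}}\ge(1-10\eta)\frac{\sqrt{d_1d_3}\;d_2d_4}{(ST)^{3/2}}\ge1-C\eta.$$
Since $\|\phi\|_2^2\le t$ and $\|\psi\|_2^2\le t'$, it follows that
$$\operatorname{Tr}(\phi-\phi^2)\lesssim\eta t,\qquad\operatorname{Tr}(\psi-\psi^2)\lesssim\eta t',\qquad\Big\|\frac{\hat\phi}{\sqrt t}-\frac\psi{\sqrt{t'}}\Big\|_2^2\lesssim\eta.\tag{12}$$

**Step 2: commuting projections.** Apply Proposition 4 to $\phi$, and put $U_2=U$ and $U_3=W$. Use $j$ to regard $X_2$ as a summand of $U_2\bar U_3$, extending all maps by zero. The rotation $\hat E$ is a multiple of the projection $E'=1_{U_3}\otimes e_{\bar U_2}\otimes1_{\bar U_3}$. So Proposition 4 and (12) give
$$\operatorname{Tr}(\phi E^\perp)\le\operatorname{Tr}(\phi-\phi^2)+\|\phi E^\perp\|_2^2\lesssim\eta t,$$
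and similarly $\operatorname{Tr}(\psi E'^\perp)\lesssim\eta t'$. Equivalently,
$$\|E^\perp\hat P\|_2^2\lesssim\eta S,\qquad\|\hat QE'^\perp\|_2^2\lesssim\eta T.$$

Now $E\hat P$ is the rotation of $a\otimes1_{\bar U_3}$, where $a=u_3^{-1}\operatorname{Tr}_{\bar U_3}P\in\operatorname{End}(X_1U_2)$. Let $P_0=\mathbf 1_{[1/2,1]}(a)$ and $P_1=P_0\otimes1_{\bar U_3}$. Among all projections, $P_1$ is nearest to $a\otimes1$ in $\|\cdot\|_2$. Hence $\|P-P_1\|_2^2\lesssim\eta S$.

In the same way there is a projection $Q_0\in\operatorname{End}(\bar U_3X_3)$ such that $Q_1=1_{U_2}\otimes Q_0$ satisfies $\|Q-Q_1\|_2^2\lesssim\eta T$.

Let $U_1$ and $\bar U_4$ be the ranges of $P_0$ and $Q_0$. Then (11) holds. For projections, $|\operatorname{Tr}P-\operatorname{Tr}P_1|\le\|P-P_1\|_2^2$. This gives the estimate for $u_1u_3=\operatorname{Tr}P_1$, and likewise for $u_2u_4=\operatorname{Tr}Q_1$.

**Step 3: the tensor.** By (3),
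$$\|Q\xi\|\le\|Q\hat\xi\|_1/\sqrt{d_2d_4}\le\sqrt{T/(d_2d_4)}\le\sqrt{2/S}.$$
So
$$\|(P-P_1)\xi\|_2\le\|P-P_1\|_2\|Q\xi\|+\|\xi-Q\xi\|_2\lesssim\sqrt\eta.$$
The same argument applies to $Q-Q_1$. Thus $\xi'=P_1Q_1\xi$ satisfies $\|\xi-\xi'\|_2^2\lesssim\eta$.

Write $\xi'=(s\otimes s'\otimes1)\omega$, where $s:U_1\to X_1U_2$ and $s':\bar U_4\to\bar U_3X_3$ are the inclusions and $\omega:1\to U_1\bar U_4X_4$. Frobenius reciprocity gives maps $k_i':U_i\bar U_{i+1}\to X_i$, for $i=1,3,4$, with
$$s=(k_1'\otimes1)(1\otimes r_{\bar U_2}),\qquad s'=(1\otimes k_3')(r_{\bar U_3}\otimes1),$$
$$\omega=(1\otimes1\otimes k_4')(1\otimes r_{\bar U_4}\otimes1)r_{U_1}.$$
So $\xi'$ is a multiple of $(k_1'\otimes1\otimes k_3'\otimes k_4')\Omega$. Each $k_i'$ is nonzero with simple target, so it is a multiple of a coisometry $k_i$. Let $k_2=j^*$, and obtain $g$ by applying $k_2$ to the second leg of $\xi'$. ∎

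## 6. From the deficit to a model

We return to $X={}_BA_A$, which may be reducible. Let $1<p<2$ and $\|x\|_p=1$. Write a singular value decomposition $x=\sum_ia_i^{1/p}v_i$, where $a_i>0$ and the $v_i$ are nonzero partial isometries with orthogonal ranges and orthogonal supports. Put $x_s=\sum_ia_i^{1/s}v_i$, so that $\|x_s\|_s=1$.

**Proposition 6.** Suppose $\Delta_p(x)\le\theta(1-\theta)\eta$. For each $1\le s<\infty$ there is a model with
$$\ell\lesssim\eta,\qquad\|x_s-g\|_s\lesssim\eta^{1/\max(2,s)}.$$
There is an absolute $c_1>0$ such that this model has $\ell=0$ whenever $\eta\le c_1\gamma$.

*Proof.* **Step 1: splitting the deficit.** Choose $y$ with $\|y\|_p=1$ and $\langle\hat x,y\rangle=\|\hat x\|_{p'}$, and decompose it as $y=\sum_jb_j^{1/p}w_j$. The numbers $\nu_i=a_i\|v_i\|_1$ and $\nu_j'=b_j\|w_j\|_1$ form probability vectors. Put
$$\lambda_{ij}=\log\big(d_0\sqrt{a_ib_j}\big),\qquad\tau_{ij}=\frac{d_0\langle\hat v_i,w_j\rangle}{\|v_i\|_1\|w_j\|_1},\qquad f(z)=\sum_{i,j}\sqrt{a_ib_j}\,\langle\hat v_i,w_j\rangle e^{z\lambda_{ij}}.$$
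By (3), $|\tau_{ij}|\le1$. Also $f(\theta)=1-\Delta_p(x)$. For real $t$, the number $f(\mathrm it)$ is an inner product of two unit vectors.

For $0<\sigma<1$ let $\chi_\sigma(\lambda)=\sinh(\sigma\lambda)/(\sigma\sinh\lambda)$. This is the characteristic function of the probability measure
$$d\omega_\sigma(t)=\frac{\sin\pi\sigma}{2\sigma(\cosh\pi t+\cos\pi\sigma)}\,dt,$$
the normalized Poisson kernel of a strip. Its variance is $(1-\sigma^2)/3$, so $\omega_\sigma([-1,1])\ge2/3$. The product formula for $\sinh$ gives
$$0<\chi_\theta(\lambda)\le1-(1-\theta^2)\frac{\lambda^2}{\pi^2+\lambda^2}.$$

The identity $e^{\theta\lambda}=(1-\theta)\chi_{1-\theta}(\lambda)+\theta e^\lambda\chi_\theta(\lambda)$ yields
$$\Delta_p(x)=(1-\theta)\int(1-\operatorname{Re}f(\mathrm it))\,d\omega_{1-\theta}(t)+\theta\sum_{i,j}\nu_i\nu_j'\big(1-\chi_\theta(\lambda_{ij})\operatorname{Re}\tau_{ij}\big).$$
All terms are nonnegative. The last bracket is at least $1-\chi_\theta(\lambda_{ij})$, and also at least $(1-\operatorname{Re}\tau_{ij})/2$. Therefore, for some $t\in[-1,1]$,
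$$1-\operatorname{Re}f(\mathrm it)\lesssim\eta,\qquad\sum\nu_i\nu_j'\min(1,\lambda_{ij}^2)\lesssim\eta,\qquad\sum\nu_i\nu_j'(1-\operatorname{Re}\tau_{ij})\lesssim\eta.\tag{13}$$

**Step 2: passing to partial isometries.** Choose $j_0$ with $\sum_i\nu_i\min(1,\lambda_{ij_0}^2)\lesssim\eta$. Put
$$b=b_{j_0},\qquad a=1/(d_0^2b),\qquad\alpha_i=\tfrac12\log(a_i/a),\qquad\beta_j=\tfrac12\log(b_j/b).$$
Then $\lambda_{ij}=\alpha_i+\beta_j$ and $\alpha_i=\lambda_{ij_0}$. So (13) gives
$$\sum\nu_i\min(1,\alpha_i^2)\lesssim\eta,\qquad\sum\nu_j'\min(1,\beta_j^2)\lesssim\eta.\tag{14}$$

Let $v=\sum_{|\alpha_i|\le1}v_i$ and $w=\sum_{|\beta_j|\le1}w_j$, and put $S=\|v\|_2^2$ and $T=\|w\|_2^2$. By (14), with Jensen's inequality when $s<2$,
$$\|x_s-a^{1/s}v\|_s\lesssim\Big(\sum\nu_i\min(1,|\alpha_i|)^s\Big)^{1/s}\lesssim\eta^{1/\max(2,s)}.\tag{15}$$

Similarly, since $|t|\le1$, the unit vectors $\sum\sqrt{a_i}\,e^{\mathrm it\alpha_i}\hat v_i$ and $\sum\sqrt{b_j}\,e^{-\mathrm it\beta_j}w_j$ lie within $O(\sqrt\eta)$ of $\sqrt a\,\hat v$ and $\sqrt b\,w$ in $\|\cdot\|_2$. Their inner product is $f(\mathrm it)$. Define unit vectors by $\xi=v/\sqrt S$ and $\hat\zeta=w/\sqrt T$. Then (13) gives
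$$aS\le2,\qquad\|\xi-\zeta\|_2^2\lesssim\eta.$$

Restricting the last sum in (13) to $|\alpha_i|,|\beta_j|\le1$ gives
$$ST-d_0\sqrt{ST}\le ST-d_0\operatorname{Re}\langle\hat v,w\rangle=\sum_{|\alpha_i|,|\beta_j|\le1}\frac{\nu_i\nu_j'}{a_ib_j}(1-\operatorname{Re}\tau_{ij})\lesssim\eta d_0^2.$$
Hence
$$ST\le(1+C\eta)d_0^2.\tag{16}$$

**Step 3: passing to simple legs.** Fix a leg $i$. It lies in two consecutive pairs of legs. One pair carries a projection $P$ of trace $S$ that fixes $\xi$, coming from the range or support of $v$. The other carries a projection $Q$ of trace $T$ that fixes $\zeta$. So $\|QP\|_{\mathcal H\to\mathcal H}\ge|\langle\xi,\zeta\rangle|\ge1-C\eta$.

Let $\rho$ be the partial trace of $P$ onto leg $i$. By (2), $\|\rho\|\ge(1-C\eta)d_0/T$. Choose a minimal projection $\varepsilon_i$ with $\rho\varepsilon_i=\|\rho\|\varepsilon_i$, and let $X_i$ be its range. By (16),
$$\|\varepsilon_i\xi\|_2^2=\operatorname{Tr}(\varepsilon_i\rho)/S\ge(1-C\eta)d_0^2/(ST)\ge1-C'\eta.$$

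So $\Pi=\varepsilon_1\otimes\dots\otimes\varepsilon_4$ satisfies $\|\xi-\Pi\xi\|_2^2\lesssim\eta$. Composing with other maps does not increase $\mathcal S$. Hence the range projections of $\Pi\xi$ and $\widehat{\Pi\zeta}$ have traces at most $S$ and $T$. By (16), Proposition 5 applies to these two projections and the vector $\Pi\xi/\|\Pi\xi\|_2$, with $C\eta$ in place of $\eta$.

We obtain a model with value $g_0$ such that
$$\|\xi-g_0\|_2^2\lesssim\eta,\qquad u_1u_3\le(1+C\eta)S,\qquad u_2u_4\le(1+C\eta)T.$$
By (16), $\ell\lesssim\eta$. Since $\ell\ge0$, we also have $u_1u_3\ge S/2$. By (7), $|z|\le2$. Therefore
$$\mathcal S(\xi-g_0)\lesssim S,\qquad\|\xi-g_0\|\lesssim S^{-1/2}.$$
Use Hölder's inequality, with the first bound when $s\le2$ and with the second when $s\ge2$. This gives
$$\|\xi-g_0\|_s\lesssim S^{1/s-1/2}\eta^{1/\max(2,s)}.$$
By (15) and $aS\le2$, the element $g=a^{1/s}S^{1/2}g_0$ has the required property.

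**Step 4: vanishing excess.** If $\eta\le c_1\gamma$ with $c_1$ small, then $e^\ell<1+\gamma$. Thus
$$d_0\le d(X_i)\le u_iu_{i+1}\le d_0e^\ell<d_0+\gamma d_0.$$
By the definition of $\gamma$, we get $d(X_i)=d_0$, and $\ker k_i$ has dimension less than $\mu(X\bar XX)=\mu(\bar XX\bar X)$.

By (11), $U_2\bar U_3\prec U_2\bar U_2X_2\prec X_2\bar X_2X_2$. So $\ker k_2=0$ and $U_2\bar U_3\cong X_2$. In particular $U_3\bar U_3\prec\bar X_2X_2$. Using (11) again,
$$U_1\bar U_2\prec X_1X_2\bar X_2,\qquad U_3\bar U_4\prec\bar X_2X_2X_3,\qquad U_1\bar U_4\prec X_1X_2X_3.$$
So the other three kernels vanish too. Hence $u_iu_{i+1}=d_0$ for all $i$, and $\ell=0$. ∎

## 7. Proofs of Theorems A and B and Corollary C

For $x$ and $x_s$ as in Section 6, put $\eta=\Delta_p(x)/(\theta(1-\theta))$, now without assuming that it is small. Then
$$R_s(x_s)\le C^{\max(2,s)}\,\frac{\Delta_p(x)}{\theta(1-\theta)}.\tag{17}$$
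Indeed, if $\eta>\eta_0$, this follows from $R_s\le2$. Otherwise Proposition 6 bounds the first term of $R_s$. It also bounds the second term when $\eta\le c_1\gamma$. When $\eta>c_1\gamma$, the second term is at most $\eta/c_1$.

**Theorems A and B.** Take $s=p$ in (17), and note that $\theta(1-\theta)=2(p-1)(2-p)/p^2$. This gives both lower bounds for $\Delta_p$.

For the converse, let $\|x\|_p=1$. By (8) and the Hausdorff–Young inequality for $x-g$, every model satisfies $\Delta_p(x)\le3\ell+2\|x-g\|_p$. Hence $\Delta_p\le3D_p^2+2D_p\le5D_p$.

Nonzero elements of $\mathcal E$ are extremizers by (8). Every extremizer lies in $\mathcal E$ by Proposition 6 with $\eta=0$. ∎

**Corollary C.** If $\|x\|_2=1$, differentiating the norms at $p=2$ gives
$$\lim_{p\uparrow2}\frac{\Delta_p(x)}\theta=\tfrac12\big(H(|x|^2)+H(|\hat x|^2)\big)-\log d_0.$$
The algebra $B'\cap A_1$ is finite dimensional, so $\|\cdot\|_p/\|\cdot\|_2\to1$ uniformly, and $R_p(x)\to R_2(x)$. The entropy bound now follows from (17) with $s=p$. Jensen's inequality gives $H(|x|^2)\le\log\mathcal S(x)$, and likewise for $\hat x$.

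For Young's inequality, normalize $\|x\|_p=\|y\|_q=1$, and write $d_0\|x*y\|_r=1-\epsilon$. Choose $h$ with $\|h\|_{r'}=1$ and $d_0\operatorname{Tr}((x*y)h)=1-\epsilon$. Put
$$\sigma(z)=(1-z)\big(\tfrac1p,\tfrac1q,\tfrac1{r'}\big)+z\big(\tfrac23,\tfrac23,\tfrac23\big).$$
Write $x=\sum a_i^{1/p}v_i$ and set $x(z)=\sum a_i^{\sigma_1(z)}v_i$. Define $y(z)$ and $h(z)$ likewise, using $\sigma_2$ and $\sigma_3$.

By (1), the entire function
$$F(z)=d_0\operatorname{Tr}\big((x(z)*y(z))h(z)\big)$$
satisfies $|F|\le1$ on a strip $-\kappa<\operatorname{Re}z<1+\kappa$, where $\kappa>0$ depends only on $p,q$. Harnack's inequality for $1-\operatorname{Re}F$ gives $1-\operatorname{Re}F(1)\le C_{p,q}\epsilon$. By Plancherel and Hölder,
$$|F(1)|\le d_0\|\widehat{x(1)}\|_3\|\widehat{y(1)}\|_3\|\widehat{h(1)^*}\|_3\le\big(1-\Delta_{3/2}(x(1))\big)\big(1-\Delta_{3/2}(y(1))\big).$$
So both deficits are at most $C_{p,q}\epsilon$. Since $x(1)_p=x$ and $y(1)_q=y$, inequality (17) at the exponent $3/2$ finishes the proof. ∎

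## 8. Proof of Theorem D

We use the fact that every nonzero $g\in\mathcal E$ satisfies $\mathcal S(g)\mathcal S(\hat g)=d_0^2$. This holds because the $k_i$ are isometries when $\ell=0$.

**Part 1.** Let $n=\delta+1\ge5$, and let $V\subset\mathbb C^n$ be the standard representation of $G=S_n$. For an outer action of $G$ on the hyperfinite II₁ factor $\mathcal R$, consider Wassermann's subfactor $\mathcal R^G\subset(\mathcal R\otimes\operatorname{End}V)^G$ [Wa]. It is irreducible of index $\delta^2$. Both $B'\cap A_1$ and $A'\cap A_2$ are $\operatorname{End}_G(V\otimes V)$ with the ordinary trace, and the Fourier transform permutes the four tensor legs cyclically.

The representation $V\otimes V$ is multiplicity free, with summands of dimensions
$$1,\qquad n-1,\qquad n(n-3)/2,\qquad(n-1)(n-2)/2.$$
The last two exceed $n-1$. Let $e$ and $P$ be the projections onto the first two summands.

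Let $f_i$ be the projection to $V$ of the $i$-th basis vector, and put
$$x=\sum_{i=1}^n|f_i\otimes f_i\rangle\langle f_i\otimes f_i|.$$
Then $\hat x=x$. The Gram matrix of the vectors $f_i\otimes f_i$ has entries $(1-2/n)\delta_{ij}+1/n^2$. Hence
$$x=(1-1/n)e+(1-2/n)P.$$
Since $x$ has rank $n$, Hölder's inequality gives $\|x\|_p\le n^\theta\|x\|_{p'}$. Thus
$$\Delta_p(x)\le1-(1-1/n)^\theta\le\theta/\delta.$$

Now let $0\ne g\in\mathcal E$, so that $\mathcal S(g)\mathcal S(\hat g)=(n-1)^2$. Either one factor equals 1, or both equal $n-1$. In the second case $g\in\mathbb CP$. But $\hat e=1/(n-1)$, so $(1-2/n)\hat P=x-1/n$ is invertible, a contradiction. Therefore $\mathcal E\subset\mathbb Ce\cup\mathbb C1$.

Every such $g$ acts by one and the same scalar on the ranges of $P$ and $1-e-P$. On these ranges $x$ equals $1-2/n$ and $0$ respectively, and both ranges have dimension at least $n-1$. Since $\|x\|_p\le n^{1/p}$,
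$$\operatorname{dist}_p(x)\ge\tfrac12(1-2/n)(1-1/n)^{1/p}>1/5.$$

This element also shows that biprojections are not stable uniformly in the index. Both $x$ and $\hat x$ lie within $2/n$ of a projection in operator norm. Yet $x$ is at distance at least $1-2/n$ from $e$ and $1$, the only biprojections.

**Part 2.** For an index 2 subfactor, $B'\cap A_1=\mathbb C^2$, $d_0=\sqrt2$, $\gamma=1$, and $\widehat{(a,b)}=(a+b,a-b)/\sqrt2$. The extremizers are the nonzero multiples of $(1,0)$, $(0,1)$ and $(1,\pm1)$.

In a model with $\ell>0$, some $k_i$ has a nonzero kernel, so $\ell\ge\log(1+1/\sqrt2)$. Hence $x^{(t)}=(1+t,1-t)$ satisfies
$$\operatorname{dist}_p(x^{(t)})\ge D_p(x^{(t)})\gtrsim t\qquad(0<t\le1/2).$$
On the other hand, $\Delta_p(x^{(t)})\le1-(1+t^2)^{-1/2}\le t^2/2$. So the exponent 2 cannot be lowered.

Finally, $\Delta_p(x^{(1/2)})$ is a Lipschitz function of $\theta\in[0,1]$ that vanishes at both endpoints. It is therefore $O((p-1)(2-p))$, while $D_p(x^{(1/2)})\gtrsim1$. ∎
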